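\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSL}{\mathrm{PSL}(2;\mathbb C)}
\newcommand{\SL}{\mathrm{SL}(2;\mathbb C)}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HH}{\mathrm H}
\newcommand{\CC}{\mathrm C}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{\bf A quaternionic proof of the Gram matrix formula for the adjoint twisted Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Wong and Yang that express the adjoint twisted Reidemeister torsion of a fundamental shadow link complement, and of its Dehn fillings, through Gram matrices. The twisted boundary map of a building block is an exterior multiplication in the space of $2\times2$ matrices, and its torsion can be read off from a basis of that space. The proof of the formula for the meridians needs no trigonometry, analytic continuation or perturbation. It also shows that the Gram determinants decide which representations are regular.
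\end{abstract}

\section{Introduction}

We give a new proof of the formulas of Wong and Yang \cite{WY} for the \emph{adjoint twisted Reidemeister torsion} (see Section \ref{adj}) of the \emph{fundamental shadow link complements} (see Section \ref{fsl}) and of their Dehn fillings. These fillings exhaust the compact orientable $3$-manifolds with empty or toroidal boundary \cite{CT}. The formulas have been applied to the $1$-loop conjecture \cite{PW} and to the asymptotics of quantum invariants \cite{S}.

A fundamental shadow link complement consists of $D$-blocks glued along pairs of pants, and each block contributes the square root of a Gram determinant. In \cite{WY} this factor comes out of a trigonometric computation for hyperbolic cone metrics, extended by analytic continuation. The blocks are then assembled by reducing the matrices of a Mayer-Vietoris sequence, and two perturbation arguments reach the remaining characters.

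We keep the decomposition and the spines used in \cite{WY}, and replace all of these steps. A representation of a block is given by four matrices $g_1,\dots,g_4\in\SL$. As vectors in the four-dimensional space of $2\times 2$ matrices, they have exactly the Gram matrix that appears in the formula, and the twisted boundary map of the block becomes $(v_j)\mapsto\sum_j v_j\wedge g_j$. If $\delta$ is the determinant of the four vectors, then the $1$-chains contribute $\delta^4$ and the $0$-chains contribute $8\delta^3$. So the block has torsion $\delta/8$.

The local computation has predecessors. Heusener and Porti \cite{HP} found the torsion volume form of a free group in trace coordinates, starting from a version of Witten's formula for surfaces with boundary. For irreducible representations with trivial centralizer in $\PSL$, Proposition \ref{block} (1) below amounts to their formulas in ranks two and three. The idea of treating four group elements as points of a $3$-sphere, so that the Haar measure produces a Gram determinant, appears for $\mathrm{SU}(2)$ in the work of Freidel and Louapre \cite{FL}. Barrett and Naish-Guzman \cite{BN} related group integrals of this kind to Reidemeister torsion. There is also a second route to Theorem \ref{main1} for generic characters of the distinguished component: Pandey and Wong \cite{PW} computed the $1$-loop invariant by solving gluing equations with eight tetrahedra per block, and Ming and Wu \cite{MW} have since proved that the $1$-loop invariant equals the torsion. None of these results is used here.

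\subsection{Fundamental shadow link complements}

\begin{theorem}\label{main1}
Let $M$ be a fundamental shadow link complement with blocks $D_1,\dots,D_d$, boundary tori $T_1,\dots,T_n$ and meridians $\bs m=(m_1,\dots,m_n)$. Let $\rho:\pi_1(M)\to\PSL$ be a representation, let $u_1,\dots,u_n$ be the logarithmic holonomies of the meridians, and let $\mathbb G_k=\mathbb G\big(\frac{u_{k_1}}2,\dots,\frac{u_{k_6}}2\big)$ be the Gram matrix of the six meridians on $D_k$ (see Section \ref{gram}).
\begin{enumerate}[(1)]
\item The representation $\rho$ is $\bs m$-regular if and only if every $\rho(\pi_1(T_i))$ fixes a nonzero vector of $\mathfrak{sl}(2;\mathbb C)$ and every $\det\mathbb G_k$ is nonzero. In this case
$$\mathbb T_{(M,\bs m)}([\rho])=\pm2^{3d}\prod_{k=1}^d\sqrt{\det\mathbb G_k}.$$
\item Suppose $\rho$ is $\bs m$-regular, and let $\bs\mu=(\mu_1,\dots,\mu_n)$ be any system of simple closed curves on $\partial M$. Regard their logarithmic holonomies $u_{\mu_i}$ as functions of $(u_1,\dots,u_n)$ near $\rho$ (see Lemma \ref{deform}). Then
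$$\mathbb T_{(M,\bs\mu)}([\rho])=\pm2^{3d}\det\bigg(\frac{\partial(u_{\mu_1},\dots,u_{\mu_n})}{\partial(u_1,\dots,u_n)}\bigg)\prod_{k=1}^d\sqrt{\det\mathbb G_k}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The two formulas are \cite[Theorem 1.1]{WY}. The criterion for regularity is not stated there. In our proof it takes the place of the perturbation arguments.
\end{remark}

\subsection{Hyperbolic $3$-manifolds}

Let $0\leqslant s\leqslant n$, and choose simple closed curves $\bs\mu=(\mu_1,\dots,\mu_s)$ on the first $s$ tori and $\bs\nu=(\nu_{s+1},\dots,\nu_n)$ on the others. Let $M_{\bs\mu}$ be the Dehn filling of $M$ along $\bs\mu$, with core curves $\gamma_1,\dots,\gamma_s$.

\begin{theorem}\label{main2}
Let $\rho_{\bs\mu}$ be a $\bs\nu$-regular representation of $\pi_1(M_{\bs\mu})$ with $\sinh\frac{u_{\gamma_i}}2\neq0$ for all $i$, and let $\rho$ be its restriction to $M$. Suppose that $[\rho]$ lies in the distinguished component of the character variety of $M$ or, more generally, that $\rho$ is a limit of representations with $\prod_k\det\mathbb G_k\neq0$. Then
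\begin{multline*}
\mathbb T_{(M_{\bs\mu},\bs\nu)}([\rho_{\bs\mu}])=\pm2^{3d-2s}\det\bigg(\frac{\partial(u_{\mu_1},\dots,u_{\mu_s},u_{\nu_{s+1}},\dots,u_{\nu_n})}{\partial(u_1,\dots,u_n)}\bigg)\\
\cdot\prod_{k=1}^d\sqrt{\det\mathbb G_k}\ \prod_{i=1}^s\frac1{\sinh^2\frac{u_{\gamma_i}}2}.
\end{multline*}
If $\rho$ is not $\bs m$-regular, the right hand side means its limit along $\bs m$-regular representations tending to $\rho$. In particular, when $M_{\bs\mu}$ is closed and hyperbolic with holonomy $\rho_{\bs\mu}$, the formula with $s=n$ computes $\Tor(M_{\bs\mu};\mathrm{Ad}_{\rho_{\bs\mu}})$.
\end{theorem}

\begin{remark}
This contains the main result \cite[Theorem 1.4]{WY}, whose right hand side is read as a limit in the same way. The condition on the core curves is implicit there, since the formula divides by $\sinh^2\frac{u_{\gamma_i}}2$.
\end{remark}

\subsection{Double of hyperbolic polyhedral $3$-manifolds}

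We also recover \cite[Theorem 1.6]{WY}. Let $N$ be an orientable $3$-manifold obtained by gluing truncated hyperideal tetrahedra $\Delta_1,\dots,\Delta_d$ isometrically along their hexagonal faces. Let $l_1,\dots,l_n$ be the lengths of its edges, and regard the cone angles $\theta_1,\dots,\theta_n$ as functions of these lengths. Let $\overline M$ be the double of $N$, let $M$ be the exterior of the doubled edges, and let $\rho$ be the holonomy of $M$. We write $\mathbf i=\sqrt{-1}$.

\begin{theorem}\label{main3}
Let $\bs l$ be the longitudes obtained by doubling parallel copies of the edges, and let $\bs m$ be the meridians of the doubled edges. Let $\mathbb G_k=\mathbb G(l_{k_1},\dots,l_{k_6})$, where an edge of $\Delta_k$ is indexed by the two triangles that it joins. Then
$$\mathbb T_{(M,\bs l)}([\rho])=\pm2^{3d}\prod_{k=1}^d\sqrt{\det\mathbb G_k},$$
$$\mathbb T_{(M,\bs m)}([\rho])=\pm\mathbf i^n2^{3d-n}\det\Big(\frac{\partial\theta_i}{\partial l_j}\Big)\prod_{k=1}^d\sqrt{\det\mathbb G_k}.$$
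If all cone angles equal $2\pi$ and $\overline\rho$ is the holonomy of $\overline M$, then
$$\Tor(\overline M;\mathrm{Ad}_{\overline\rho})=\pm\mathbf i^n2^{3d-3n}\det\Big(\frac{\partial\theta_i}{\partial l_j}\Big)\prod_{k=1}^d\sqrt{\det\mathbb G_k}\prod_{i=1}^n\frac1{\sinh^2l_i}.$$
\end{theorem}

\subsection{Outline of the proof}

In Section \ref{local}, one computation gives the torsion of both a pair of pants and a $D$-block. In Section \ref{global}, a dimension count rules out degenerate blocks, and the exact sequence of the decomposition is identified with the untwisted one of $\partial M$. These two sections prove Theorem \ref{main1} (1). Everything else follows in Section \ref{proofs} from the change of curves and surgery formulas, which are due to Porti \cite[Theorem 4.1]{P}. We include their standard proofs because we use them for partial fillings and away from the distinguished component.

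\section{Preliminaries}

\subsection{Reidemeister torsions}

Let $\CC_*$ be a finite complex of $\mathbb C$-vector spaces with bases $\mathbf c_k$. Let $\mathbf h_k$ be cycles representing a basis of $\HH_k$, and choose $\mathbf b_k\subset\CC_k$ so that $\partial$ maps it bijectively to a basis of $\partial\CC_k$. The torsion is
\begin{equation}\label{tor}
\pm\prod_k\big[\partial\mathbf b_{k+1}\sqcup\mathbf b_k\sqcup\mathbf h_k;\mathbf c_k\big]^{(-1)^{k+1}},
\end{equation}
where the bracket is the determinant of the first basis in terms of the second.

Let $\mathfrak g=\mathfrak{sl}(2;\mathbb C)$, and fix a basis of quaternion units $\mathbf e_1,\mathbf e_2,\mathbf e_3\in\mathfrak g$, so that
$$\mathbf e_1^2=\mathbf e_2^2=\mathbf e_3^2=\mathbf e_1\mathbf e_2\mathbf e_3=-1.$$
For a finite CW-complex $K$ and $\rho:\pi_1(K)\to\PSL$, we write $\CC_*(K)$ and $\HH_*(K)$ for chains and homology with coefficients in $\mathfrak g$ twisted by $\mathrm{Ad}_\rho$. The vectors $\mathbf e_a$, tensored with lifts of the cells, form a basis of $\CC_*(K)$. Given a basis of $\HH_*(K)$, formula \eqref{tor} defines $\Tor(K)$, and similarly for pairs. It is unchanged by subdivisions and collapses \cite{M,P}. If $\chi(K)=0$, it does not depend on the basis of $\mathfrak g$.

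\begin{lemma}\label{milnor}
Let $A\subset K$ be a subcomplex, and fix bases of $\HH_*(A)$, $\HH_*(K)$ and $\HH_*(K,A)$. Suppose that the long exact sequence of the pair restricts to an exact sequence of the integer spans of these bases. Then $\Tor(K)=\pm\Tor(A)\,\Tor(K,A)$.
\end{lemma}

\begin{proof}
By Milnor's theorem \cite[Theorem 3.2]{M}, the two sides differ by the torsion of the long exact sequence. A finite exact sequence of free abelian groups splits, so this torsion is $\pm1$.
\end{proof}

\subsection{Adjoint twisted Reidemeister torsions}\label{adj}

Let $N$ be a compact connected orientable $3$-manifold whose boundary consists of tori $T_1,\dots,T_n$, where $n\geqslant0$. A \emph{system of curves} $\bs\alpha$ consists of one essential simple closed curve $\alpha_i$ on each $T_i$. The \emph{logarithmic holonomy} $u_\gamma$ of a curve $\gamma$ is a logarithm of the ratio of the eigenvalues of $\rho(\gamma)$. We write $\widetilde\rho(\gamma)$ for a lift of $\rho(\gamma)$ to $\SL$.

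\begin{definition}\label{reg}
An irreducible representation $\rho:\pi_1(N)\to\PSL$ is \emph{$\bs\alpha$-regular} if the vectors of $\mathfrak g$ fixed by $\rho(\pi_1(T_i))$ form a line $\mathbb C\mathbf I_i$ for each $i$, and $\mathbf h^1=\{\mathbf I_i\otimes[\alpha_i]\}$ is a basis of $\HH_1(N)$.
\end{definition}

The definition in \cite{WY} also requires $[\rho]$ to lie on an $n$-dimensional component of the character variety. We do not need this.

An irreducible representation fixes no nonzero vector of $\mathfrak g$, so $\HH_0(N)$, $\HH_3(N)$ and $\HH_3(N,\partial N)$ vanish by duality. In particular $\HH_2(\partial N)$ injects into $\HH_2(N)$. Since $\chi(N)=0$, it follows that $\mathbf h^2=\{\mathbf I_i\otimes[T_i]\}$ is a basis of $\HH_2(N)$ when $\rho$ is $\bs\alpha$-regular.

Following Porti \cite{P}, $\mathbb T_{(N,\bs\alpha)}([\rho])$ is the torsion of $N$ in the bases $\mathbf h^1,\mathbf h^2$ if $\rho$ is $\bs\alpha$-regular, and is $0$ otherwise. Rescaling $\mathbf I_i$ does not change it. The holonomy $\rho$ of a closed hyperbolic manifold has $\HH_1(N)=0$ by Weil's rigidity theorem \cite{W1}. So it is regular for the empty system, and its torsion is written $\Tor(N;\mathrm{Ad}_\rho)$.

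\subsection{Fundamental shadow link complements}\label{fsl}

Remove a neighborhood of the six edges from a truncated tetrahedron, and double the result along the four hexagonal faces. This is a \emph{$D$-block} \cite{C}. Its boundary consists of four pairs of pants, which come from the triangles of truncation, and six annuli, which come from the edges.

A fundamental shadow link complement $M$ is a connected manifold obtained from $d$ such blocks by gluing their $4d$ pairs of pants in pairs, reversing orientation; see \cite{CT} and \cite[Section 2.4]{WY}. The annuli join up to form the tori $T_1,\dots,T_n$, and the core of each annulus on $T_i$ is a copy of the meridian $m_i$. The interior of $M$ has a complete hyperbolic structure in which each block is the double of a regular ideal octahedron along four alternate faces. The component of the character variety containing its holonomy is the \emph{distinguished component}.

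Let $\Theta_r$ be the graph with two vertices $x,y$ and $r$ edges $a_1,\dots,a_r$ from $x$ to $y$, and put $\gamma_{ij}=a_ia_j^{-1}$. A $D$-block collapses onto $\Theta_4$, with one edge through each hexagon, and the six loops $\gamma_{ij}$, $i<j$, represent its meridians. A pair of pants collapses onto $\Theta_3$, and the three loops $\gamma_{ij}$ represent its boundary curves. The four pairs of pants of a block correspond to the four subgraphs $\Theta_3\subset\Theta_4$.

\subsection{Gram matrices and quaternions}\label{gram}

For $\bs z=(z_{12},z_{13},z_{14},z_{23},z_{24},z_{34})$, let $\mathbb G(\bs z)$ be the symmetric $4\times4$ matrix with diagonal entries $1$ and off-diagonal entries $-\cosh z_{ij}$.

Let $V$ be the space of complex $2\times2$ matrices. For $v\in V$, let $\bar v=\Tr(v)-v$ be its adjugate and let $v^\circ=\frac12(v-\bar v)\in\mathfrak g$ be its traceless part. Then $\overline{vw}=\bar w\bar v$ and $v\bar v=\bar vv=\det v$. The form
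$$\langle v,w\rangle=\tfrac12\Tr(v\bar w)$$
is symmetric, and $\mathbf e_0=1,\mathbf e_1,\mathbf e_2,\mathbf e_3$ is an orthonormal basis. Determinants of vectors of $V$ are taken in this basis. For $g\in\SL$ we have $\bar g=g^{-1}$, and right multiplication by $g$ is an isometry, hence has determinant $\pm1$. If $g\neq\pm1$, then the vectors of $\mathfrak g$ fixed by $\mathrm{Ad}_g$ are the multiples of $g^\circ\neq0$.

Given a representation $\rho$ of $\pi_1(\Theta_r)$, trivialize its flat bundle over $x$ and $y$. Parallel transport along $a_j$ is then $X\mapsto g_j^{-1}Xg_j$ for some $g_j\in\SL$. Thus $\widetilde\rho(\gamma_{ij})=g_i\bar g_j$ defines a lift of $\rho$, and
\begin{equation}\label{bdry}
\partial(X\otimes a_j)=g_j^{-1}Xg_j\otimes y-X\otimes x.
\end{equation}
As in \cite[Section 4]{WY}, the branches of the logarithmic holonomies on a block are fixed by $\Tr\widetilde\rho(\gamma_{ij})=-2\cosh\frac{u_{ij}}2$. The Gram matrix of the block is therefore
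$$\mathbb G=\mathbb G\Big(\frac{u_{12}}2,\dots,\frac{u_{34}}2\Big)=\big(\langle g_i,g_j\rangle\big)_{i,j},$$
and
\begin{equation}\label{delta}
\det\mathbb G=\det(g_1,g_2,g_3,g_4)^2.
\end{equation}
Another lift changes the signs of some $g_j$ and leaves $\det\mathbb G$ unchanged.

\begin{remark}\label{normal}
Suppose a block is the double of a hyperbolic polyhedron along four faces. Realize Minkowski space as the Hermitian matrices with the form $-\langle\ ,\ \rangle$, and let $n_1,\dots,n_4$ be the outward unit normals of these faces. The reflection in the $j$-th face is $v\mapsto n_j\bar vn_j$. The holonomy of $\gamma_{ij}$ is the product of two such reflections, which is the action of $\pm n_i\bar n_j\in\SL$. So we may take $g_j=\mathbf i\,n_j$, and $\mathbb G$ is the Gram matrix of the normals. For the complete structure the four faces are pairwise tangent, so $\mathbb G=\mathbb G(0,\dots,0)$ and $\det\mathbb G=-16$.
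\end{remark}

\section{Adjoint twisted Reidemeister torsion of the building blocks}\label{local}

To a closed curve $\gamma$ we attach the twisted homology class
$$\mathbf z_\gamma=\widetilde\rho(\gamma)^\circ\otimes[\gamma].$$
Up to sign it depends only on $\rho$ and on the free homotopy class of the unoriented curve, and it is preserved by inclusions of spaces.

Let $S$ be a pair of pants $P$, with $r=3$, or a $D$-block $D$, with $r=4$. Let $\rho$ be any representation of $\pi_1(S)$, and let $g_1,\dots,g_r$ be as in Section \ref{gram}. Write $\mathbf h_S$ for the family of the classes $\mathbf z_{ij}=\mathbf z_{\gamma_{ij}}$, $i<j\leqslant r$.

\begin{proposition}\label{block}
\begin{enumerate}[(1)]
\item If $g_1,\dots,g_r$ are linearly independent in $V$, then $\HH_0(S)=0$ and $\mathbf h_S$ is a basis of $\HH_1(S)$. In this basis,
$$\Tor(P)=\pm\frac18\qquad\text{and}\qquad\Tor(D)=\pm\frac{\sqrt{\det\mathbb G}}8.$$
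\item If they are linearly dependent, then $\mathbf h_S$ does not span $\HH_1(S)$. If moreover $S=P$, then $\HH_0(S)\neq0$.
\end{enumerate}
\end{proposition}

We compute on the spine $\Theta_r$. For $v\in V$ and $j\leqslant r$, put
$$c_j(v)=(v\bar g_j)^\circ\otimes a_j\in\CC_1.$$
These chains span $\CC_1$, and $c_j(g_j)=0$. Since $(g_j\bar g_i)^\circ=-(g_i\bar g_j)^\circ$, we have
\begin{equation}\label{cycle}
\mathbf z_{ij}=(g_i\bar g_j)^\circ\otimes(a_i-a_j)=-c_j(g_i)-c_i(g_j).
\end{equation}
The proposition rests on the following form of the classical isomorphism $\mathfrak{so}(4)\cong\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$.

\begin{lemma}\label{wedge}
The formula $\Phi(v\wedge w)=(\bar wv)^\circ\otimes y-(v\bar w)^\circ\otimes x$ defines an isomorphism $\Phi:\Lambda^2V\to\CC_0$. It has determinant $\pm8$ with respect to the basis $\{\mathbf e_a\wedge\mathbf e_b\}_{a<b}$, and
$$\partial c_j(v)=\Phi(v\wedge g_j).$$
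\end{lemma}

\begin{proof}
The formula is alternating because $v\bar v=\bar vv$ is a scalar. For each cyclic permutation $(a,b,c)$ of $(1,2,3)$,
$$\Phi(\mathbf e_a\wedge\mathbf e_0)=\mathbf e_a\otimes(y-x)\qquad\text{and}\qquad\Phi(\mathbf e_b\wedge\mathbf e_c)=\mathbf e_a\otimes(y+x).$$
So the matrix of $\Phi$ consists of three $2\times2$ blocks of determinant $\pm2$. The last claim follows from \eqref{bdry}, as $g_j^{-1}(v\bar g_j)^\circ g_j=(\bar g_jv)^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
For (1), if $r=3$, choose any $g_4\in V$ that completes $g_1,g_2,g_3$ to a basis. In both cases let $\delta=\det(g_1,g_2,g_3,g_4)\neq0$.

Fix $j\leqslant r$. The four vectors $g_i\bar g_j$ have determinant $\pm\delta$, and one of them is $\mathbf e_0$. So the traceless parts of the other three form a basis of $\mathfrak g$ of determinant $\pm\delta$. Hence the chains $c_j(g_i)$ with $j\leqslant r$, $i\leqslant4$ and $i\neq j$ form a basis of $\CC_1$ of determinant $\pm\delta^r$.

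For $i<j$, replace $c_j(g_i)$ by the cycle $\mathbf z_{ij}$. By \eqref{cycle}, this changes the determinant at most by a sign. The remaining six chains are the $c_j(g_i)$ with $j<i\leqslant4$, and their boundaries are $\Phi(g_i\wedge g_j)$. The six vectors $g_i\wedge g_j$ have determinant $\pm\delta^3$ in $\Lambda^2V$, so these boundaries form a basis of $\CC_0$ of determinant $\pm8\delta^3$. Therefore $\HH_0(S)=0$, the $\mathbf z_{ij}$ form a basis of $\HH_1(S)$, and
$$\Tor(S)=\pm\frac{\delta^r}{8\delta^3}.$$
Together with \eqref{delta}, this proves (1).

For (2), let $\sum_i\lambda_ig_i=0$ be a nontrivial relation. At least two $\lambda_i$ are nonzero, so
$$\sum_{i<j}\lambda_i\lambda_j\mathbf z_{ij}=-\sum_j\lambda_j\,c_j\Big(\sum_i\lambda_ig_i\Big)=0$$
is a nontrivial relation too. As $\dim\HH_1(S)\geqslant3r-6=\binom r2$, the $\mathbf z_{ij}$ cannot span. Finally, Lemma \ref{wedge} gives $\HH_0(S)\cong\Lambda^2(V/U)$, where $U$ is the span of the $g_j$. If $r=3$, then $\dim U\leqslant2$ and this space is nonzero.
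\end{proof}

\section{The exact sequence of the decomposition}\label{global}

Thicken the gluing surfaces $P_1,\dots,P_{2d}$ of $M$, so that $M$ is obtained from the disjoint union $A=\bigsqcup_kD_k$ by attaching the products $P_j\times[0,1]$ along their ends. Then $\CC_*(M,A)=\bigoplus_j\CC_{*-1}(P_j)$. For any representation $\rho$ of $\pi_1(M)$, the pair $(M,A)$ gives an exact sequence
\begin{multline}\label{les}
0\to\HH_2(M)\to\bigoplus_j\HH_1(P_j)\xrightarrow{\ \partial_1\ }\bigoplus_k\HH_1(D_k)\xrightarrow{\ \epsilon\ }\HH_1(M)\\
\to\bigoplus_j\HH_0(P_j)\xrightarrow{\ \partial_0\ }\bigoplus_k\HH_0(D_k)\to\HH_0(M)\to0.
\end{multline}
The maps $\partial_0$ and $\partial_1$ take a class of $P_j$ to the difference of its images at the two ends.

\begin{proposition}\label{necessary}
If $\rho$ is $\bs m$-regular, then $\det\mathbb G_k\neq0$ for all $k$.
\end{proposition}

\begin{proof}
The meridians lie in $A$, so $\epsilon$ is onto and $\partial_0$ is injective. Put $p=\sum_j\dim\HH_0(P_j)$ and $q=\sum_k\dim\HH_0(D_k)$, so that $p\leqslant q$. On the other hand, $\HH_0(D_k)$ is a quotient of $\HH_0$ of each of the four pairs of pants of $D_k$, and each $P_j$ occurs twice among all these. Hence $2p\geqslant4q$, and $p=q=0$.

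By Proposition \ref{block}, the three matrices of each $P_j$ are linearly independent, and $\mathbf h_{P_j}$ is a basis of $\HH_1(P_j)$. In particular $\rho(m_i)\neq1$, so $\mathbf I_i$ is a multiple of $\widetilde\rho(m_i)^\circ$.

Let $W\subset\bigoplus_k\HH_1(D_k)$ be the span of all the families $\mathbf h_{D_k}$. It contains the image of $\partial_1$, which is the kernel of $\epsilon$. Also $\epsilon(W)$ contains every $\mathbf I_i\otimes[m_i]$, so it equals $\HH_1(M)$. Hence $W$ is the whole space, that is, $\mathbf h_{D_k}$ spans $\HH_1(D_k)$ for each $k$. Proposition \ref{block} (2) and \eqref{delta} now give $\det\mathbb G_k\neq0$.
\end{proof}

\begin{proposition}\label{sufficient}
Suppose that every $\rho(\pi_1(T_i))$ fixes a nonzero vector of $\mathfrak g$ and that every $\det\mathbb G_k$ is nonzero. Then $\rho$ is $\bs m$-regular, and $\mathbb T_{(M,\bs m)}([\rho])=\pm2^{3d}\prod_k\sqrt{\det\mathbb G_k}$.
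\end{proposition}

\begin{proof}
The four matrices of each block form a basis of $V$. So $\rho$ is irreducible, $\rho(m_i)\neq1$, and Proposition \ref{block} (1) applies to all $D_k$ and $P_j$. Thus the second line of \eqref{les} vanishes. The vectors fixed by $\rho(\pi_1(T_i))$ must be the multiples of $\mathbf I_i=\widetilde\rho(m_i)^\circ$. With this choice, $\mathbf I_i\otimes[\gamma]=\pm\mathbf z_\gamma$ for every copy $\gamma$ of $m_i$ on $T_i$.

Let $A_i=T_i\cap A$, which is a union of parallel annuli. With integer coefficients, the pair $(T_i,A_i)$ gives an exact sequence of free abelian groups
\begin{equation}\label{torus}
0\to\mathbb Z[T_i]\to\HH_2(T_i,A_i;\mathbb Z)\to\HH_1(A_i;\mathbb Z)\to\mathbb Z[m_i]\to0.
\end{equation}
Its two middle terms have one generator for each annulus outside and inside $A$, respectively.

The maps $c\mapsto\mathbf I_i\otimes c$ send the direct sum of the sequences \eqref{torus} to the first line of \eqref{les}, and commute with the arrows by naturality. Up to sign, they take the generators of the middle terms bijectively to the bases $\bigsqcup_j\mathbf h_{P_j}$ and $\bigsqcup_k\mathbf h_{D_k}$. After tensoring with $\mathbb C$ they are therefore isomorphisms on the middle terms, and hence on the outer terms as well.

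It follows that $\{\mathbf I_i\otimes[T_i]\}$ and $\{\mathbf I_i\otimes[m_i]\}$ are bases, so $\rho$ is $\bs m$-regular. Moreover, the integer spans of the four bases form an exact sequence, namely the sum of the sequences \eqref{torus}. A shift of degree inverts the torsion, so Lemma \ref{milnor} gives
\[
\mathbb T_{(M,\bs m)}([\rho])=\pm\frac{\prod_{k=1}^d\Tor(D_k)}{\prod_{j=1}^{2d}\Tor(P_j)}=\pm\,8^{2d}\prod_{k=1}^d\frac{\sqrt{\det\mathbb G_k}}8=\pm2^{3d}\prod_{k=1}^d\sqrt{\det\mathbb G_k}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{proofs}

The derivative of a family of representations is the cocycle $\zeta(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$, as in \cite{W2}. It pairs with homology by
$$(\zeta,X\otimes[\gamma])=\Tr(\zeta(\gamma)X),$$
and this pairing makes $\HH^1$ dual to $\HH_1$. The next lemma gives a meaning to the Jacobians and the limits in the theorems.

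\begin{lemma}\label{deform}
Let $\rho$ be an $\bs\alpha$-regular representation of $\pi_1(M)$.
\begin{enumerate}[(1)]
\item All nearby representations are $\bs\alpha$-regular. The torsion $\mathbb T_{(M,\bs\alpha)}$ varies continuously. For a suitable choice of the $\mathbf I_i$, so do the coordinates in $\mathbf h^1$ of each class $\mathbf I_i\otimes[\gamma]$ with $\gamma\subset T_i$.
\item If $\bs\alpha=\bs m$, then $\rho$ lies in a holomorphic family $\rho_u$, parametrized by an open subset of $\mathbb C^n$, in which $m_i$ has logarithmic holonomy $u_i$. The logarithmic holonomies of all curves on $\partial M$ are holomorphic functions of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\beta_i\in\pi_1(T_i)$ with $\rho(\beta_i)\neq1$. We may take $\mathbf I_i=\widetilde\rho(\beta_i)^\circ$, and its invariance says that $\widetilde\rho(\beta_i)$ commutes with the lifts of $\rho(\pi_1(T_i))$. These commutators can only be $\pm1$, so the same formula gives an invariant vector for all nearby representations. If we keep the chains $\mathbf b_k$ fixed, the families in \eqref{tor} vary continuously and remain bases. Irreducibility is an open condition, and (1) follows.

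For (2), fix a lift $\widetilde\rho(m_i)$. It commutes with the lifts of $\rho(\pi_1(T_i))$, so it selects a lift on every copy of $m_i$. We take traces of these lifts, continued to nearby representations.

Let $S$ be one of the $D_k$ or $P_j$. The derivative of $\Tr\widetilde\rho(\gamma)$ is $(\zeta,\mathbf z_\gamma)$. By Propositions \ref{necessary} and \ref{block}, the $\binom r2$ meridional traces thus form a submersion near $\rho$ on the $(3r-3)$-dimensional manifold $\mathrm{Hom}(\pi_1(S),\PSL)$. Its fibers have dimension $3$. So do the conjugacy classes, since $\HH_0(S)=0$. Hence the two locally coincide.

Using local sections, deform $\rho$ holomorphically on each $D_k$ so that the copies of $m_i$ have trace $-2\cosh\frac{u_i}2$. The two deformations induced on $P_j$ have the same traces, so they are conjugate by an element that depends holomorphically on $u$. Van Kampen's theorem assembles them into $\rho_u$.

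Finally, $\widetilde\rho_u(m_i)\neq\pm1$, so its eigenline for the eigenvalue $-e^{u_i/2}$ varies holomorphically. For $\gamma\in\pi_1(T_i)$, the matrix $\widetilde\rho_u(\gamma)$ acts on this line by $\pm e^{u_\gamma/2}$, which defines $u_\gamma$ as a holomorphic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is Propositions \ref{necessary} and \ref{sufficient}.

For (2), write
\begin{equation}\label{J}
\mathbf I_i\otimes[\mu_i]=\sum_jJ_{ij}\,\mathbf I_j\otimes[m_j].
\end{equation}
By \eqref{tor}, $\mathbb T_{(M,\bs\mu)}=\pm\det J\cdot\mathbb T_{(M,\bs m)}$, where both sides vanish if $\rho$ is not $\bs\mu$-regular. It remains to show that $\det J$ is the Jacobian determinant. It does not depend on the scaling of the $\mathbf I_i$, and it is continuous in $u$ by Lemma \ref{deform}. So we may assume that no $\sinh\frac{u_i}2$ vanishes.

Then $\rho_u|_{\pi_1(T_i)}$ is conjugate, holomorphically in $u$, to $\gamma\mapsto\pm\mathrm{diag}(e^{u_\gamma/2},e^{-u_\gamma/2})$, and we let $\mathbf I_i$ correspond to $\mathrm{diag}(1,-1)$. Let $\zeta_j$ be the cocycle of $\partial/\partial u_j$. The dependence of the conjugation on $u$ only contributes a coboundary on $T_i$, so $(\zeta_j,\mathbf I_i\otimes[\gamma])=\partial u_\gamma/\partial u_j$. Pairing \eqref{J} with $\zeta_j$ gives $J_{ij}=\partial u_{\mu_i}/\partial u_j$.
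\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first prove the surgery formula. The $i$-th filling torus $W_i$ is attached to $M$ as a $2$-cell, its meridian disk $B_i$, and a $3$-cell. The relative boundary map between them is $\mathrm{Ad}_\rho(\gamma_i)-1$, for a suitable orientation of $\gamma_i$. Its eigenvalues are $0$ and $e^{\pm u_{\gamma_i}}-1\neq0$, and its kernel is the line $\mathbb C\mathbf I_i$ fixed by $\rho(\pi_1(T_i))$. So $\HH_3(M_{\bs\mu},M)$ and $\HH_2(M_{\bs\mu},M)$ have bases $\{\mathbf I_i\otimes[W_i]\}$ and $\{\mathbf I_i\otimes[B_i]\}$, and in these bases
$$\Tor(M_{\bs\mu},M)=\pm\prod_{i=1}^s\frac1{(e^{u_{\gamma_i}}-1)(e^{-u_{\gamma_i}}-1)}=\pm\prod_{i=1}^s\frac1{4\sinh^2\frac{u_{\gamma_i}}2}.$$

The bases $\mathbf h^1$ and $\mathbf h^2$ of $M_{\bs\mu}$ are carried by $M$, and $\HH_3(M_{\bs\mu})=0$. So the sequence of the pair breaks into
$$0\to\HH_{k+1}(M_{\bs\mu},M)\to\HH_k(M)\to\HH_k(M_{\bs\mu})\to0,\qquad k=1,2.$$
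Up to sign, the left hand maps send $\mathbf I_i\otimes[B_i]$ to $\mathbf I_i\otimes[\mu_i]$ and $\mathbf I_i\otimes[W_i]$ to $\mathbf I_i\otimes[T_i]$. Also $\rho$ has the same image as $\rho_{\bs\mu}$, so it is irreducible. Hence $\rho$ is $(\bs\mu\cup\bs\nu)$-regular, and Lemma \ref{milnor} gives
\begin{equation}\label{surgery}
\mathbb T_{(M_{\bs\mu},\bs\nu)}([\rho_{\bs\mu}])=\pm\mathbb T_{(M,\bs\mu\cup\bs\nu)}([\rho])\prod_{i=1}^s\frac1{4\sinh^2\frac{u_{\gamma_i}}2}.
\end{equation}

If $\rho$ is $\bs m$-regular, substitute Theorem \ref{main1} (2) into \eqref{surgery}. In general, let $\rho_t\to\rho$ with $\prod_k\det\mathbb G_k\neq0$ at each $\rho_t$. By Lemma \ref{deform} (1), the $\rho_t$ eventually have a fixed vector on each $T_i$, and their torsions $\mathbb T_{(M,\bs\mu\cup\bs\nu)}$ converge to that of $\rho$. By Theorem \ref{main1} they are $\bs m$-regular, and their torsions are given by part (2) of that theorem. Passing to the limit proves the formula.

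It remains to see that such $\rho_t$ exist when $[\rho]$ is in the distinguished component. The regular function $\prod_k\det\mathbb G_k$ equals $(-16)^d$ at the complete structure by Remark \ref{normal}, so it is nonzero on a dense subset of this component. As $\rho$ is irreducible, characters converging to $[\rho]$ are the characters of representations converging to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A truncated tetrahedron with a neighborhood of its edges removed is combinatorially a truncated octahedron, in which the former triangles and the former hexagons play symmetric roles. So its double along the triangles is again a $D$-block. Thus $M$ is glued from $D$-blocks, with $\bs l$ in the role of the meridians.

By Remark \ref{normal}, the Gram matrix of the $k$-th block is that of the normals to the four triangles of $\Delta_k$, which is $\mathbb G_k$. These normals are linearly independent, since they represent the vertices of $\Delta_k$. Each peripheral subgroup fixes both ends of a geodesic, and hence a nonzero vector of $\mathfrak g$. So the first formula follows from Theorem \ref{main1} (1).

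As the edge lengths vary, the $i$-th longitude has logarithmic holonomy $2l_i$ and the $i$-th meridian has $\pm\mathbf i\theta_i$. The computation of $J$ in the proof of Theorem \ref{main1} applies unchanged to this real family. It gives $\det J=\pm(\mathbf i/2)^n\det(\partial\theta_i/\partial l_j)$, which proves the second formula. The third follows from \eqref{surgery} with $u_{\gamma_i}=2l_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} J. W. Barrett and I. Naish-Guzman, {\em The Ponzano-Regge model}, Classical Quantum Gravity 26 (2009), 155014.

\bibitem{C} F. Costantino, {\em $6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. 11 (2007), 1831--1854.

\bibitem{CT} F. Costantino and D. Thurston, {\em 3-manifolds efficiently bound 4-manifolds}, J. Topol. 1 (2008), no. 3, 703--745.

\bibitem{FL} L. Freidel and D. Louapre, {\em Asymptotics of 6j and 10j symbols}, Classical Quantum Gravity 20 (2003), 1267--1294.

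\bibitem{HP} M. Heusener and J. Porti, {\em Holomorphic volume forms on representation varieties of surfaces with boundary}, Ann. H. Lebesgue 3 (2020), 341--380.

\bibitem{M} J. Milnor, {\em Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem{MW} S. Ming and B. Wu, {\em Adjoint Reidemeister torsion from hyperbolic gluing equations}, arXiv:2609.29299.

\bibitem{PW} T. Pandey and K. H. Wong, {\em Geometry of fundamental shadow link complements and applications to the 1-loop conjecture}, arXiv:2308.06643.

\bibitem{P} J. Porti, {\em Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. 128 (1997), no. 612.

\bibitem{S} C. Shen, {\em The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.

\bibitem{W1} A. Weil, {\em On discrete subgroups of Lie groups II}, Ann. of Math. (2) 75 (1962), 578--602.

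\bibitem{W2} A. Weil, {\em Remarks on the cohomology of groups}, Ann. of Math. (2) 80 (1964), 149--157.

\bibitem{WY} K. H. Wong and T. Yang, {\em Adjoint twisted Reidemeister torsion and Gram matrices}, arXiv:2103.04254.

\end{thebibliography}
\end{document}
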